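\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cB}{\overline{B}}
\newcommand{\conv}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title[Bi-Lipschitz tangents: a short proof]{A short proof that Lipschitz maps from PI spaces to Carnot groups have bi-Lipschitz tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~C.~David and Kinneberg settled a conjecture of Semmes by showing that a Lipschitz map from a subset of an Ahlfors $Q$-regular PI space to a Carnot group has a bi-Lipschitz tangent at every point outside a set with $\HH^Q$-null image. We give a short proof that needs no differentiable structure, no theorem on bi-Lipschitz pieces, and no result on tangents of tangents. It rests on one application of the Poincar\'e inequality, a minimization argument, and a count of preimages. A second minimization argument gives short proofs of their two theorems on bi-Lipschitz decompositions.
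\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map $f$ on a $Q$-dimensional metric space can easily have an image of zero $Q$-dimensional measure. When the image has positive measure, it is natural to suspect that $f$ is bi-Lipschitz somewhere. There are two qualitative ways to make this precise.
\begin{enumerate}[(i)]
\item Does $f$ have a bi-Lipschitz \emph{tangent}, that is, a bi-Lipschitz limit of rescalings, at many points?
\item Does $f$ have a bi-Lipschitz \emph{piece}, that is, a bi-Lipschitz restriction to a set of positive measure?
\end{enumerate}

On Euclidean domains both answers are positive, by differentiation \cite[3.2.2]{Fe}, \cite{Ki}. Quantitative versions begin with G.~David \cite{Da} and Jones \cite{Jo}, and were put in a general framework by Semmes \cite{Se00}. On general domains both answers are negative. An example of Laakso, discussed in \cite[Section 1]{DK}, shows that this happens even on Ahlfors regular PI spaces, the regular spaces that carry a Poincar\'e inequality. Some restriction on the target is therefore needed.

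\subsection{Semmes' conjectures and the results}
Semmes conjectured that on Ahlfors regular PI spaces, maps into Carnot groups with image of positive measure have bi-Lipschitz pieces and bi-Lipschitz weak tangents \cite[Conjectures 5.3 and 5.9]{Se01}. The main theorem of G.~C.~David and Kinneberg \cite{DK} is the following strong form of the second conjecture. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{DK}, Theorem 1.3]\label{main}
Let $f\colon A\to\G$ be a Lipschitz map from an arbitrary subset $A$ of an Ahlfors $Q$-regular PI space $X$ to a sub-Riemannian Carnot group, with $\HH^Q(f(A))>0$. There is a set $E\subset A$ such that $\HH^Q(f(A\setminus E))=0$ and, for every $x\in E$, some element of $\Tan(A,x,f)$ is bi-Lipschitz.
\end{theorem}

We also reprove the two partial results of \cite{DK} on the first conjecture, though we do not settle that conjecture. Say that $f$ has a \emph{bi-Lipschitz decomposition} if it is bi-Lipschitz on each of countably many compact sets $A_i\subset A$ with $\HH^Q(f(A\setminus\bigcup_iA_i))=0$.

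\begin{theorem}[\cite{DK}, Theorem 1.4]\label{carnot}
In the setting of Theorem \ref{main}, let $A$ be compact and put $\nu=\HH^Q|_{f(A)}$. These conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $f$ has a bi-Lipschitz decomposition;
\item at $\nu$-almost every point, every tangent measure of $\nu$ is comparable to $\HH^Q$ restricted to a Carnot subgroup of $\G$;
\item at $\nu$-almost every point, every tangent measure of $\nu$ has connected support.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{DK}, Theorem 1.5]\label{euclid}
In the setting of Theorem \ref{main}, if $A$ is compact and $\G=\R^N$, then $f$ has a bi-Lipschitz decomposition.
\end{theorem}

The proof of Theorem \ref{main} in \cite{DK} has four substantial inputs:
\begin{enumerate}[(a)]
\item Cheeger's differentiation theorem \cite{Ch}, together with the theorem of Schioppa \cite{Sc} and G.~C.~David \cite{GCD} that tangents of charts are Lipschitz quotients, which builds on Alberti representations \cite{Ba15};
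\item the existence of a David--Semmes regular tangent \cite{DS};
\item the theorem of G.~David and Semmes on big bi-Lipschitz pieces \cite{Da,Se00};
\item a theorem on tangents of tangents of Carnot-valued maps, proved in an appendix by means of Assouad's embedding.
\end{enumerate}
Bate's note \cite{Ba24} now offers a short substitute for (c). We use none of these results.

Our argument runs as follows. The Poincar\'e inequality shows that a Lipschitz function which varies at a typical point also \emph{increases} there at a definite rate, at all small scales. Minimizing a penalized distance turns this into the Lipschitz quotient property for tangents of $f$. A covering argument bounds the size of their fibers, and a Lipschitz quotient is bi-Lipschitz near a largest fiber. Finally, if $f$ were far from bi-Lipschitz at all small scales at a typical point, its tangents there could not be bi-Lipschitz on any ball.

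Several of these ideas have earlier sources. The plan of showing that tangents are Lipschitz quotients onto Carnot subgroups, by lifting curves, is that of \cite{DK}. Lower ascending slopes appear as upper gradients in \cite{AR}, and Lemma \ref{slope} is a crude one-sided form of the comparison of upper and lower pointwise Lipschitz constants in \cite{Ch,Ke04}. The minimization is the usual proof of the slope criterion for metric regularity \cite{Io}. The sets $M(k)$ below come from the proof of \cite[Proposition 12.8]{DS}. Passing to a largest fiber is a classical device for open maps; for related results see \cite{BK,DKK} and especially \cite{DKl}, which treats Lipschitz quotients on planes. The use of density to spread a property over a whole tangent goes back to Preiss \cite{Pr}; see also \cite{LD11}.

Sections \ref{background} and \ref{tangents} contain definitions and four elementary lemmas. Theorem \ref{main} is proved in Section \ref{mainsec}, and nothing after that section is needed for it. Section \ref{criterion} gives a criterion for bi-Lipschitz pieces, from which Theorems \ref{carnot} and \ref{euclid} are deduced in Sections \ref{carnotsec} and \ref{euclidsec}.

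\section{Background}\label{background}

\subsection{Metric measure spaces}
All metrics are denoted by $d$, and open and closed balls by $B(x,r)$ and $\cB(x,r)$. We define Hausdorff measure $\HH^Q$ and Hausdorff content $\HH^Q_\infty$ using the sums $\sum_i(\diam S_i)^Q$; another normalization would change only constants. The two have the same null sets, and $1$-Lipschitz maps increase neither.

Throughout, $X$ is complete and Ahlfors $Q$-regular. This means that $\mu=\HH^Q$ satisfies
\[
C_0^{-1}r^Q\le\mu(B(x,r))\le C_0r^Q\qquad(x\in X,\ 0<r\le\diam X).
\]
In particular $X$ is proper, and the Lebesgue differentiation theorem holds for $\mu$. We also use the $5r$-covering lemma: a family of balls of bounded radii has a disjoint subfamily whose $5$-fold enlargements cover its union. See \cite[Chapter 1]{He}.

\subsection{Lipschitz quotient mappings}
\begin{definition}
Let $L\ge1$. A $1$-Lipschitz map $g\colon Y\to Z$ is an \emph{$L$-Lipschitz quotient} if for all $z\in Y$ and $p\in Z$ there is $z'\in g^{-1}(p)$ with $d(z,z')\le L\,d(g(z),p)$.
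\end{definition}

This notion and the next lemma are from \cite{BJLPS}.

\begin{lemma}\label{lift}
Let $Y$ be proper and $g\colon Y\to Z$ an $L$-Lipschitz quotient. For every $1$-Lipschitz curve $\sigma\colon[0,\ell]\to Z$ starting at $g(z)$, there is an $L$-Lipschitz curve $\gamma$ starting at $z$ with $g\circ\gamma=\sigma$.
\end{lemma}

\begin{proof}
Given $n$, choose successively $z_0=z,z_1,\dots,z_n$ with $g(z_i)=\sigma(i\ell/n)$ and $d(z_{i-1},z_i)\le L\ell/n$. By the Arzel\`a--Ascoli argument, a subsequence of these discrete paths converges to the required curve.
\end{proof}

\begin{lemma}\label{fiber}
If the fibers of an $L$-Lipschitz quotient $g\colon Y\to Z$ have bounded cardinality, then $g$ is $L$-bi-Lipschitz on some ball.
\end{lemma}

\begin{proof}
Let $g^{-1}(p)=\{z_1,\dots,z_N\}$ be a fiber of maximal cardinality, and choose $R>0$ so that the balls $B(z_i,R)$ are disjoint. Let $z,z'\in B(z_1,R/(3L))$. Since $d(g(z'),p)<R/L$, the fiber over $g(z')$ meets every $B(z_i,R)$. By maximality it meets each exactly once. This fiber contains a point $z''$ with
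\[
d(z,z'')\le L\,d(g(z),g(z'))<2R/3 .
\]
Both $z'$ and $z''$ lie in $B(z_1,R)$, so $z'=z''$. Thus $d(z,z')\le L\,d(g(z),g(z'))$.
\end{proof}

\subsection{PI spaces}
A Borel function $\rho\ge0$ is an \emph{upper gradient} of $w\colon X\to\R$ if $|w(z)-w(z')|\le\int_\gamma\rho\,ds$ for every rectifiable curve $\gamma$ from $z$ to $z'$. We assume from now on that $X$ is a \emph{PI space} \cite{HK}: there are $q,C,\lambda\ge1$ such that
\begin{equation}\label{PI}
\fint_B|w-w_B|\,d\mu\le Cr\Big(\fint_{\lambda B}\rho^q\,d\mu\Big)^{1/q}
\end{equation}
for all balls $B$ of radius $r$, all Lipschitz $w$, and all upper gradients $\rho$ of $w$. Here $w_B$ is the mean of $w$ on $B$. The definition used in \cite{DK} is equivalent to this one \cite{Ke03}. PI spaces are quasiconvex: any two points are joined by a curve of length at most a fixed multiple of their distance \cite[Theorem 8.3.2]{HKST}.

For Lipschitz $w\colon X\to\R$, put
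\[
\Lip w(x)=\limsup_{z\to x}\frac{|w(z)-w(x)|}{d(z,x)},\qquad
w^+(x)=\liminf_{r\to0}\ \max_{z\in\cB(x,r)}\frac{w(z)-w(x)}{r}.
\]

\begin{lemma}\label{slope}
There is $C_1=C_1(X)$ such that every $\Lambda$-Lipschitz function $w\colon X\to\R$ satisfies
\[
\Lip w(x)^{Q+1}\le C_1\Lambda^Q\,w^+(x)\qquad\text{for almost every }x.
\]
\end{lemma}

\begin{proof}
The maximum defining $w^+$ is upper semicontinuous in $x$, and the lower limit can be taken along $r=1/j$. So $w^+$ is a bounded Borel function. Let $\gamma$ be a curve parametrized by arc length, and let $t$ be an interior point where $w\circ\gamma$ is differentiable. Following $\gamma$ forwards or backwards, according to the sign of the derivative, shows that $|(w\circ\gamma)'(t)|\le w^+(\gamma(t))$. Hence $w^+$ is an upper gradient of $w$.

Let $x$ be a Lebesgue point of $(w^+)^q$, and let $0<t<\Lip w(x)$. There are points $z\ne x$ arbitrarily near $x$ with $|w(z)-w(x)|\ge tr$, where $r=d(x,z)$. Put $B=B(x,2r)$. One of $w(x),w(z)$ differs from $w_B$ by at least $tr/2$. Therefore $|w-w_B|\ge tr/4$ on a ball of radius $tr/(4\Lambda)$ inside $B$. Ahlfors regularity and \eqref{PI} give
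\[
tr\,(t/\Lambda)^Q\le C_1r\Big(\fint_{\lambda B}(w^+)^q\,d\mu\Big)^{1/q}.
\]
Divide by $r$, let $z\to x$, and then let $t\to\Lip w(x)$.
\end{proof}

\subsection{Carnot groups and their subgroups}
Let $\G$ be a Carnot group with identity $0$, dilations $\delta_r$, and horizontal layer $V_1$. It carries the Carnot--Carath\'eodory metric defined by an inner product on $V_1$. For a subspace $V\subset V_1$, the \emph{Carnot subgroup} generated by $V$ is the connected subgroup $\H$ whose Lie algebra is generated by $V$. We need three standard facts (see \cite{LD17} for background).
\begin{enumerate}[(G1)]
\item The horizontal projection $\pi\colon\G\to V_1$ is a $1$-Lipschitz homomorphism commuting with dilations, and $\pi(\H)=V$.
\item A Lipschitz curve $\eta$ in $\G$ is determined by $\eta(0)$ and $\pi\circ\eta$. If $\eta(0)\in\H$ and $\pi\circ\eta$ lies in $V$, then $\eta$ lies in $\H$.
\item $\H$ is closed, and is quasiconvex in the metric of $\G$.
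\end{enumerate}
Fact (G2) holds because $\eta$ solves the left-invariant differential equation with control $(\pi\circ\eta)'$. Quasiconvexity holds because the metric of $\G$ and the Carnot--Carath\'eodory metric of $\H$ are both homogeneous distances on $\H$, and hence comparable.

\section{Tangents}\label{tangents}

\subsection{Tangents of mappings}
For $p\in\G$ and $r>0$, let $T_{p,r}(p')=\delta_{1/r}(p^{-1}p')$. Let $A\subset X$, $x\in A$, and let $f\colon A\to\G$ be $1$-Lipschitz. A \emph{tangent} $(Y,o,g)\in\Tan(A,x,f)$ at scales $r_n\to0$ is a complete pointed Gromov--Hausdorff limit of $(r_n^{-1}A,\,x,\,T_{f(x),r_n}\circ f)$. Such a limit can be realized by placing all the spaces in a common metric space. We write $z_n\conv z$ if points $z_n\in r_n^{-1}A$ converge there to $z\in Y$; in particular $x\conv o$. We use the following basic properties freely \cite[Chapter 8]{DS}.
\begin{enumerate}[(T1)]
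\item Every sequence of scales has a subsequence along which a tangent exists. The space $Y$ is proper, $g$ is $1$-Lipschitz, and $g(o)=0$.
\item Every $z\in Y$ is a limit $z_n\conv z$. Every sequence $z_n\in A$ with $d(z_n,x)=O(r_n)$ has a subsequence with a limit in $Y$.
\item If $z_n\conv z$ and $z_n'\conv z'$, then $d(z_n,z_n')/r_n\to d(z,z')$ and $T_{f(x),r_n}(f(z_n))\to g(z)$.
\end{enumerate}

\subsection{Tangents at points of density}
Call a set $S\subset X$ \emph{thick} at $x\in S$ if $\dist(z,S)=o(d(z,x))$ as $z\to x$ in $X$. If $S\subset A$ is thick at $x$, then \emph{every point of every tangent at $x$ is a limit of points of $S$}. If $A$ itself is thick at $x$, then $Y$ is also a tangent of $X$, so it is quasiconvex and Ahlfors $Q$-regular \cite[Lemma 8.29]{DS}.

\begin{lemma}\label{thick}
Any set $S\subset X$, measurable or not, is thick at each $x\in S$ that is a density point of $\overline S$, and hence at almost all of its points.
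\end{lemma}

\begin{proof}
If $\dist(z,S)\ge\epsilon\, d(z,x)>0$, then $B(z,\epsilon\, d(z,x))$ misses $\overline S$ and fills a proportion $\gtrsim\epsilon^Q$ of $B(x,2d(z,x))$. At a density point of $\overline S$ this is impossible for $z$ close to $x$.
\end{proof}

\section{Lipschitz quotient and bi-Lipschitz tangents}\label{mainsec}

We prove the following more detailed statement, which corresponds to \cite[Theorem 4.1]{DK}.

\begin{theorem}\label{detailed}
Let $A\subset X$ be compact and $f\colon A\to\G$ be $1$-Lipschitz. For almost every $x\in A$ there are a Carnot subgroup $\H_x$ and $L\in\N$ such that every tangent of $f$ at $x$ is an $L$-Lipschitz quotient onto $\H_x$.

There is a set $E$ of such points, with $\HH^Q(f(A\setminus E))=0$, such that at each $x\in E$ some tangent is $L$-bi-Lipschitz. In particular, $\H_x$ is Ahlfors $Q$-regular for $x\in E$.
\end{theorem}

Extend $\pi\circ f$, one coordinate at a time, to a $\Lambda$-Lipschitz map $u\colon X\to V_1$. For $a\in V_1$ put $u_a=\langle a,u\rangle$. Fix a countable dense set $D\subset V_1$. For $a\in D$ and $k,L\in\N$, we consider three subsets of $A$. They record that $u_a$ goes up, that $f$ does not concentrate mass, and that $f$ folds.
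\begin{itemize}
\item $U(a,L,k)$ is the set of $x\in A$ such that
\[
\max_{\cB(x,r)}u_a\ge u_a(x)+2r/L\qquad\text{for all }0<r<1/k.
\]
\item $M(k)$ is the set of $x\in A$ such that
\[
\mu\big(f^{-1}(B(f(x),r))\big)\le kr^Q\qquad\text{for all }r>0.
\]
\item $F(L,k)$ is the set of $x\in A$ such that, for all $0<r<1/k$, there are $z,z'\in A\cap\cB(x,r)$ with
\[
d(z,z')\ge L\,d(f(z),f(z'))+r/k.
\]
\end{itemize}
Call $x\in A$ \emph{typical} if it is a density point of $A$, if each of these countably many sets that contains $x$ is thick at $x$, and if
\begin{equation}\label{compare}
\Lip u_a(x)^{Q+1}\le C_1(\Lambda|a|)^Q\,u_a^+(x)
\end{equation}
for all $a\in D$. By Lemmas \ref{slope} and \ref{thick}, almost every point of $A$ is typical. Let $E$ be the set of typical points in $\bigcup_kM(k)$.

\begin{lemma}\label{null}
We have $\HH^Q(f(A\setminus\bigcup_kM(k)))=0$, and hence $\HH^Q(f(A\setminus E))=0$.
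\end{lemma}

\begin{proof}
Each point of $f(A\setminus M(k))$ is the center of a ball $B$ whose radius satisfies $kr^Q<\mu(f^{-1}(B))\le\mu(A)$. The $5r$-covering lemma gives
\[
\HH^Q_\infty(f(A\setminus M(k)))\le10^Q\mu(A)/k.
\]
Let $k\to\infty$. The second claim follows because $f$ maps null sets to null sets.
\end{proof}

\begin{lemma}\label{horizontal}
For each typical $x$ there are a subspace $V_x\subset V_1$ and $L_0\in\N$ such that, for every $(Y,o,g)\in\Tan(A,x,f)$, the map $\phi=\pi\circ g$ is an $L_0$-Lipschitz quotient onto $V_x$.
\end{lemma}

\begin{proof}
Both $\Lip u_a(x)$ and $u_a^+(x)$ are $\Lambda$-Lipschitz functions of $a$, so \eqref{compare} holds for all $a\in V_1$. The first of them is a seminorm. Let $V_x$ be the orthogonal complement of its kernel. By compactness and \eqref{compare}, there is $L_0\in\N$ with $u_a^+(x)>2/L_0$ for all unit vectors $a\in V_x$.

Take a tangent at scales $r_n$. If $z_n\conv z$, then $(u(z_n)-u(x))/r_n\to\phi(z)$ by (G1). Thus $\langle a,\phi\rangle\equiv0$ whenever $\Lip u_a(x)=0$, that is, $\phi(Y)\subset V_x$. We claim that for all unit vectors $a\in V_x$, all $z\in Y$, and all $r>0$,
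\begin{equation}\label{ascent}
\max_{\cB(z,r)}\langle a,\phi\rangle\ge\langle a,\phi(z)\rangle+2r/L_0 .
\end{equation}
By continuity, it suffices to prove this for those $a\in D$ with $u_a^+(x)>2/L_0$. For such $a$, the point $x$ lies in some $U(a,L_0,k)$, so we can choose $z_n\conv z$ in that set. For large $n$ there are $z_n'\in\cB(z_n,rr_n)$ with $u_a(z_n')\ge u_a(z_n)+2rr_n/L_0$. Since $A$ is thick at $x$, moving $z_n'$ by $o(r_n)$ puts it in $A$. Any subsequential limit of these points proves \eqref{ascent}.

Now let $z\in Y$ and $v\in V_x$. Since $Y$ is proper, the function
\[
\Phi=|v-\phi(\cdot)|+d(z,\cdot)/L_0
\]
attains its minimum at some point $z'$. From $\Phi(z')\le\Phi(z)$ we get $d(z,z')\le L_0|v-\phi(z)|$. It remains to show that $\phi(z')=v$.

Suppose that $t=|v-\phi(z')|>0$, and fix $0<r<t/L_0$. Apply \eqref{ascent} at $z'$ with $a=(v-\phi(z'))/t$, and let $z''\in\cB(z',r)$ attain the maximum. As $\phi$ is $1$-Lipschitz,
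\[
|v-\phi(z'')|^2\le t^2-4tr/L_0+r^2<(t-r/L_0)^2 .
\]
Hence $\Phi(z'')<\Phi(z')$, a contradiction.
\end{proof}

Let $\H_x$ be the Carnot subgroup generated by $V_x$.

\begin{lemma}\label{quotient}
For each typical $x$ there is $L\in\N$ such that every tangent $(Y,o,g)$ at $x$ is an $L$-Lipschitz quotient onto $\H_x$.
\end{lemma}

\begin{proof}
Every point of $Y$ is joined to $o$ by a Lipschitz curve, and $\pi\circ g$ takes values in $V_x$. So $g(Y)\subset\H_x$ by (G2).

Let $z\in Y$ and $p\in\H_x$. By (G3) there is a $1$-Lipschitz curve $\eta\colon[0,\ell]\to\H_x$ from $g(z)$ to $p$ with $\ell\le C\,d(g(z),p)$, where $C$ depends only on $\H_x$. Lemmas \ref{horizontal} and \ref{lift} give an $L_0$-Lipschitz curve $\gamma$ starting at $z$ with $\pi\circ g\circ\gamma=\pi\circ\eta$. By (G2), $g\circ\gamma=\eta$. Thus $\gamma(\ell)\in g^{-1}(p)$ and $d(z,\gamma(\ell))\le CL_0\,d(g(z),p)$.
\end{proof}

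\begin{lemma}\label{multiplicity}
If $x\in M(k)$ is typical, then every fiber of every tangent at $x$ has at most $2^QC_0k$ points.
\end{lemma}

\begin{proof}
Let $z^1,\dots,z^N$ be distinct points of one fiber, and choose $r>0$ so that their mutual distances exceed $2r$. Take $z^i_n\conv z^i$ with $z_n^1\in M(k)$. For large $n$, the sets $A\cap B(z^i_n,rr_n)$ are disjoint, and $f$ maps them all into $B(f(z_n^1),2rr_n)$. Since $x$ is a density point of $A$, each has measure at least $C_0^{-1}(rr_n)^Q-o(r_n^Q)$. Therefore
\[
N\big(C_0^{-1}(rr_n)^Q-o(r_n^Q)\big)\le k(2rr_n)^Q .
\]
Divide by $(rr_n)^Q$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detailed}]
By Lemmas \ref{null} and \ref{quotient}, it only remains to find a bi-Lipschitz tangent at a given $x\in E$. Let $L$ be as in Lemma \ref{quotient}, and let $(Y,o,g)$ be any tangent at $x$, at scales $r_n$. By Lemmas \ref{multiplicity} and \ref{fiber}, $g$ is $L$-bi-Lipschitz on some ball $\cB(z,r)$.

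It follows that $x$ lies in no $F(L,k)$. Indeed, if $x\in F(L,k)$, choose $z_n\conv z$ in $F(L,k)$ and apply the definition of this set to the balls $\cB(z_n,rr_n)$. Along a subsequence we obtain $z',z''\in\cB(z,r)$ with $d(z',z'')\ge L\,d(g(z'),g(z''))+r/k$, which is impossible.

So for each $k$ there is $0<s_k<1/k$ such that
\[
d(z',z'')<L\,d(f(z'),f(z''))+s_k/k\qquad\text{for all }z',z''\in A\cap\cB(x,s_k).
\]
Rescale by the scales $s_k/\sqrt k$. The inequality then holds on a ball of radius $\sqrt k$, with additive error $1/\sqrt k$. Hence any tangent along a subsequence of these scales is $L$-bi-Lipschitz. Its domain is Ahlfors $Q$-regular and its image is $\H_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After composing with a dilation, we may assume that $f$ is $1$-Lipschitz. Extend $f$ to $\overline A$, fix $x_0\in X$, and let $E_j$ be the set given by Theorem \ref{detailed} for the compact set $A_j=\overline A\cap\cB(x_0,j)$. At points of $A\cap B(x_0,j)$ we have $\Tan(A,x,f)=\Tan(A_j,x,f)$. So we may take $E=\bigcup_jE_j\cap A\cap B(x_0,j)$.
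\end{proof}

\section{A criterion for bi-Lipschitz pieces}\label{criterion}

From now on $A$ is compact and, without loss of generality, $f\colon A\to\G$ is $1$-Lipschitz. A \emph{piece} is a compact subset of $A$ of positive measure on which $f$ is bi-Lipschitz. To obtain a bi-Lipschitz decomposition, it is enough to show that
\begin{equation}\label{goal}
\text{every compact $K\subset A$ with $\HH^Q(f(K))>0$ contains a piece.}
\end{equation}
Indeed, a maximal disjoint family of pieces is countable. Its complement in $A$ is a null set together with countably many compact sets, and these have null images by \eqref{goal}.

For $Z\subset\G$ and $L\in\N$, let $R(Z,L)$ be the set of $x\in A$ with the following property: whenever $p\in Z$ and $t=d(f(x),p)<1/L$, there is $x'\in A$ with
\begin{equation}\label{reach}
d(x,x')\le Lt\qquad\text{and}\qquad d(f(x'),p)\le t/4 .
\end{equation}
This set is compact because $A$ is. Our criterion is the following.

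\begin{prop}\label{piece}
Let $K\subset R(Z,L)$ be compact, with $f(K)\subset Z$ and $\HH^Q(f(K))>0$. Then $K$ contains a piece.
\end{prop}

The hypothesis can be checked on tangents. For $y\in Z$, let $\Tan_\G(Z,y)$ denote the collection of closed sets that are pointed Hausdorff limits of $T_{y,r_n}(Z)$ with $r_n\to0$. Every sequence of scales has a subsequence along which such a limit exists.

\begin{lemma}\label{check}
Suppose that $f(x)\in Z$, and that the image of every tangent of $f$ at $x$ contains every element of $\Tan_\G(Z,f(x))$. Then $x\in R(Z,L)$ for some $L$.
\end{lemma}

\begin{proof}
Otherwise there are $p_n\in Z$ with $0<t_n=d(f(x),p_n)<1/n$ for which \eqref{reach} has no solution with $L=n$. Along a subsequence, there is a tangent $g$ at scales $t_n$, and $T_{f(x),t_n}(p_n)$ converges to a point of some element of $\Tan_\G(Z,f(x))$. This point equals $g(z)$ for some $z$. If $z_n\conv z$, then $d(x,z_n)=O(t_n)$ and $d(f(z_n),p_n)=o(t_n)$. So $x'=z_n$ solves \eqref{reach} for large $n$, a contradiction.
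\end{proof}

The next lemma says that points of $Z$ are missed only because of holes in $K$. This idea underlies the stopping time arguments of \cite[Section 5]{DK} and \cite{BL}. Here a single minimization finds the holes.

\begin{lemma}\label{holes}
Let $K\subset R(Z,L)$ be compact, $x\in K$, and $0<r<\min\{1/L,\diam X\}$. Then, with $C=C(X)$,
\[
\HH^Q_\infty\Big(\big(Z\cap B(f(x),r)\big)\setminus f\big(K\cap B(x,4Lr)\big)\Big)\le C\mu\big(B(x,6Lr)\setminus K\big).
\]
\end{lemma}

\begin{proof}
Let $p$ belong to the set on the left, and let $z$ minimize
\[
\Phi=d(f(\cdot),p)+d(x,\cdot)/(4L)
\]
on $K$. Since $\Phi(z)\le\Phi(x)<r$, we have $d(x,z)<4Lr$, and $t_p=d(f(z),p)$ lies in $(0,r)$. Choose $x_p\in A$ with $d(z,x_p)\le Lt_p$ and $d(f(x_p),p)\le t_p/4$. The ball $B_p=B(x_p,t_p/4)$ lies in $B(x,6Lr)$. It misses $K$, since a point $z'\in K\cap B_p$ would satisfy
\[
\Phi(z')\le\frac{t_p}2+\frac{d(x,z)+Lt_p+t_p/4}{4L}<\Phi(z).
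\]

Choose disjoint balls $B(p_i,t_{p_i})$ whose $5$-fold enlargements cover the set on the left. The balls $B_{p_i}$ are then disjoint too: if $B_{p_i}$ met $B_{p_j}$, we would have $d(p_i,p_j)<(t_{p_i}+t_{p_j})/2$, forcing $i=j$. So the content is at most
\[
\sum_i(10t_{p_i})^Q\le C\sum_i\mu(B_{p_i})\le C\mu(B(x,6Lr)\setminus K).\qedhere
\]
\end{proof}

We record two properties of $M(k)$. It is compact, because the measure of an open ball is lower semicontinuous in its center. Also, a set $S'$ meeting $f(M(k))$ lies in a closed ball of radius $\diam S'$ centered in $f(M(k))$. Summing over covers gives
\begin{equation}\label{mass}
\mu(S)\le k\,\HH^Q_\infty(f(S))\qquad\text{for all }S\subset M(k).
\end{equation}

\begin{proof}[Proof of Proposition \ref{piece}]
By Lemma \ref{null} we may assume that $K\subset M(k)$. As in \cite{Ba24}, we next pass to a set on which $f$ is injective. A continuous surjection between compact metric spaces has a Borel right inverse \cite[Theorem I.4.2]{Pa}. By Lusin's theorem, such an inverse of $f|_K$ is continuous on a compact set of positive $\HH^Q$-measure. Replace $K$ by the image of that set. Then $f|_K$ is injective and $\mu(K)>0$.

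Let $x$ be a density point of $K$. Suppose that there are $z_n\in K\setminus\{x\}$ with $d(f(z_n),f(x))=o(d(z_n,x))$. By injectivity and compactness, $z_n\to x$. Put $r_n=d(z_n,x)/(5L)$ and $K_n=K\cap B(x,r_n/2)$. For large $n$ we have $f(K_n)\subset Z\cap B(f(z_n),r_n)$. By injectivity, $f(K_n)$ misses $f(K\cap B(z_n,4Lr_n))$. So \eqref{mass} and Lemma \ref{holes}, applied at $z_n$, give
\[
\mu(K_n)\le k\,\HH^Q_\infty(f(K_n))\le Ck\,\mu(B(x,11Lr_n)\setminus K)=o(r_n^Q).
\]
This is impossible at a density point. Hence almost every point of $K$ lies in one of the compact sets
\[
\{x\in K: d(x,z)\le j\,d(f(x),f(z))\text{ for all }z\in K\},\qquad j\in\N,
\]
and one of these is a piece.
\end{proof}

\section{Bi-Lipschitz pieces: Carnot targets}\label{carnotsec}

Let $\nu=\HH^Q|_{f(A)}$, a finite measure. A \emph{tangent measure} of $\nu$ at $y$ is a nonzero Radon measure that is a weak limit of $c_n(T_{y,r_n})_\#\nu$, with $c_n>0$ and $r_n\to0$. We use the density theorem \cite[2.10.19(4)]{Fe}, which implies that for each Borel set $S\subset\G$,
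\begin{equation}\label{density}
\nu(B(y,r)\setminus S)=o(r^Q)\qquad\text{for $\nu$-almost every }y\in S.
\end{equation}

Let $M'(k)$ be the compact set of $x\in M(k)$ such that $\nu(\cB(f(x),r))\ge r^Q/k$ for all $0<r<1/k$. By \eqref{mass}, we have $\nu(\cB(f(x),r))\ge\mu(M(j)\cap B(x,r))/j$. So every density point of every $M(j)$ lies in some $M'(k)$, and $\nu(f(A\setminus\bigcup_kM'(k)))=0$. Since $\nu\le f_\#\mu$, we also have
\begin{equation}\label{regular}
r^Q/k\le\nu(\cB(p,r))\le kr^Q\qquad(p\in f(M'(k)),\ 0<r<1/k).
\end{equation}

The following description of tangent measures, and the counting argument for it, are due to \cite[Section 6]{DK}.

\begin{lemma}\label{cosets}
Let $K\subset M'(k)$ be compact, and put $Z=f(K)$. Then $\nu$-almost every $y\in Z$ equals $f(x)$ for some $x\in K\cap E$ and has these properties.
\begin{enumerate}[\normalfont(a)]
\item The supports of the tangent measures at $y$ are exactly the elements of $\Tan_\G(Z,y)$. Each tangent measure is comparable to $\HH^Q$ on its support.
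\item Each $\hat Z\in\Tan_\G(Z,y)$ is a finite union of left cosets of $\H_x$, one of which is $\H_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h$ in a countable dense subset of $\G$ and $i,j\in\N$, consider the closed sets
\[
S(h,i,j)=\{p\in Z:\dist(p\,\delta_r(h),Z)\le r/i\text{ for all }0<r<1/j\}.
\]
For almost every $y\in Z$, the estimate \eqref{density} holds for $S=Z$ and for each $S(h,i,j)$ containing $y$. Moreover, almost every $y$ equals $f(x)$ for some $x\in K\cap E$ at which $K$ is thick. Fix such $x$ and $y$.

(a) By \eqref{regular}, any sequence of scales has a subsequence along which $r_n^{-Q}(T_{y,r_n})_\#\nu$ converges weakly to some $\tau$ and $T_{y,r_n}(Z)$ converges to some $\hat Z$. By \eqref{density}, $\tau$ is concentrated on $\hat Z$. By \eqref{regular}, $r^Q/k\le\tau(\cB(p,r))\le kr^Q$ for all $p\in\hat Z$ and $r>0$. So $\tau$ has support $\hat Z$ and is comparable to $\HH^Q|_{\hat Z}$. Every tangent measure is a multiple of such a $\tau$.

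(b) Let $p\in\hat Z$ and $h_0\in\H_x$. Every tangent of $f$ at $x$ is onto $\H_x$, and $K$ is thick at $x$. It follows from (T1) that $\dist(y\,\delta_r(h_0),Z)=o(r)$. Given $i$, choose $h$ in the dense set with $d(h,h_0)<1/(2i)$. Then $y\in S=S(h,i,j)$ for some $j$. By \eqref{density} and \eqref{regular}, the argument of Lemma \ref{thick} shows that $\dist(p',S)=o(d(p',y))$ as $p'\to y$ in $Z$. So $p=\lim T_{y,r_n}(p_n)$ for some $p_n\in S$. Since
\[
T_{y,r_n}(p_n\delta_{r_n}(h))=T_{y,r_n}(p_n)\,h\longrightarrow ph,
\]
we get $\dist(ph,\hat Z)\le1/i$, and hence $\dist(ph_0,\hat Z)\le2/i$. As $i$ was arbitrary, $ph_0\in\hat Z$.

Thus $\hat Z$ is a union of left cosets of $\H_x$, and it contains $0$. Each coset is isometric to the Ahlfors $Q$-regular group $\H_x$. It therefore has measure at least $cr^Q$ in $B(0,r)$ for all large $r$, with $c>0$ independent of the coset. The proof of (a) gives $\HH^Q(\hat Z\cap B(0,r))\lesssim r^Q$, so there are only finitely many cosets.
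\end{proof}

\begin{proof}[Proof of Theorem \ref{carnot}]
(i)$\Rightarrow$(ii). The images of the sets $K=A_i\cap M'(k)$ cover almost all of $f(A)$. Fix one such $K$, and take $x,y$ as in Lemma \ref{cosets}. A point of $\hat Z\in\Tan_\G(f(K),y)$ is a limit of $T_{y,r_n}(f(z_n))$ with $z_n\in K$. Since $f|_K$ is bi-Lipschitz, $d(z_n,x)=O(r_n)$. So this point lies in the image of a tangent at $x$, which is $\H_x$. Lemma \ref{cosets} now gives $\hat Z=\H_x$, and (ii) follows.

(ii)$\Rightarrow$(iii). Carnot subgroups are connected.

(iii)$\Rightarrow$(i). We verify \eqref{goal}. We may assume that $K\subset M'(k)$; put $Z=f(K)$. For almost every $y\in Z$, Lemma \ref{cosets} and (iii) show that each $\hat Z\in\Tan_\G(Z,y)$ is a connected finite union of disjoint closed cosets, and so equals $\H_x$. By Lemma \ref{check}, $x\in R(Z,L)$ for some $L$. Hence $K\cap R(Z,L)$ has image of positive measure for some $L$, and Proposition \ref{piece} gives a piece.
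\end{proof}

\section{Bi-Lipschitz pieces: Euclidean targets}\label{euclidsec}

When $\G=\R^N$, we can apply Section \ref{criterion} to a projection of $f$, an approach suggested at the end of \cite[Section 6]{DK}.

\begin{proof}[Proof of Theorem \ref{euclid}]
We verify \eqref{goal}. If $\HH^Q(f(K))>0$, then $K\cap E$ is not null. For $x\in K\cap E$, the group $\H_x$ is a linear subspace of dimension $Q$. So $Q$ is an integer, and one of the finitely many coordinate projections $P\colon\R^N\to\R^Q$ maps $\H_x$ onto $\R^Q$. Every tangent of $P\circ f$ at $x$ is then onto $\R^Q$. By Lemma \ref{check}, $x$ lies in one of the sets $R(\R^Q,L)$ defined using $P\circ f$.

Hence, for some $P$ and $L$, the compact set $K'=K\cap R(\R^Q,L)$ has positive measure. At a density point $x$ of $K'$, Lemma \ref{holes} shows that $P(f(K'))$ covers $B(P(f(x)),r)$ up to a set of content $o(r^Q)$. So $\HH^Q(P(f(K')))>0$. By Proposition \ref{piece}, $P\circ f$ is bi-Lipschitz on a compact subset of $K'$ of positive measure. Since $P$ and $f$ are $1$-Lipschitz, $f$ is bi-Lipschitz there as well.
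\end{proof}

\end{document}
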